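\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ux}{\underline{x}}

\begin{document}

\begin{center}
{\bf\large Brill--Noether general graphs without small edge cuts.}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\medskip
\noindent{\it Abstract.}
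Brill--Noether general metric graphs that are $3$-edge-connected are constructed in every genus $g\geq 2$, and all their Brill--Noether loci are proved to have the expected dimension. For $g\geq 4$ there are also $4$-edge-connected Brill--Noether general graphs. It follows that prisms and M\"obius ladders of every genus $g\ge 4$ carry Brill--Noether general metrics, and that the Jacobians of Brill--Noether general graphs depend on $3g-3$ moduli.

\tableofcontents

\section{Introduction and preliminaries}

A metric graph of genus $g$ is \emph{Brill--Noether general} if it has no divisor of degree $d$ and rank at least $r\geq 0$ for which
$$
\rho(g,r,d)=g-(r+1)(g-d+r)
$$
is negative. Baker conjectured in \cite{B} that such graphs exist in every genus. Cools, Draisma, Payne and Robeva proved this in \cite{CDPR} using a chain of loops, and so obtained a new proof of the Brill--Noether theorem for algebraic curves.

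Brill--Noether generality is an open condition in the moduli space of metric graphs, but it is not dense. Which combinatorial types admit a general metric is an open problem; see \cite{J} and the survey \cite{BJ}. As Jensen explains in \cite{J}, the natural types to consider are the $3$-connected ones, because they are determined by their Jacobians \cite{CV}. The basic existence question is whether there are $3$-edge-connected Brill--Noether general graphs of arbitrarily large genus. We answer it affirmatively.

Much of the earlier evidence pointed the other way. The Heawood graph is $3$-connected and has no general metric \cite{J}. A tree of loops can be general only if it is a chain \cite{KKW}, and further obstructions are found in \cite{LPP}, \cite{O} and \cite{MT}. On the positive side, Pflueger and Solomon \cite{PS} enlarged the chains of loops to chains of loops and theta graphs. As far as we know, every infinite family of Brill--Noether general graphs in the literature is assembled, along separating points, from pieces of genus at most two. Such graphs are not $2$-connected, and their Jacobians are products depending on at most $3g/2$ moduli.

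Our graphs are obtained by joining the two ends of a generic chain of loops with one or two long edges. With one edge the graph is $3$-edge-connected. Theorem~\ref{one} shows that it satisfies the Brill--Noether theorem, including the statement on dimensions. With two edges we get a cycle in which every edge is doubled, which is $4$-edge-connected. Theorem~\ref{two} shows that this graph is Brill--Noether general as well.

A long edge behaves like a node of an algebraic curve: it imposes $r$ conditions on a divisor of rank $r$ on the chain. We prove the rank inequalities behind this in Proposition~\ref{ranks}, by taking minima of rational functions. To count conditions on the chain we use Pflueger's transmission permutations \cite{P2}, which extend the lattice paths of \cite{CDPR}; the part we need is proved again in Subsection~\ref{perm}. These counts fall short by exactly one, both for the dimension statement and for two long edges. The missing condition is metric. In the borderline case certain divisors on the chain are rigid, so the increment of the corresponding function from one end of the chain to the other is well defined, and the long edges prescribe its value.

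In the last section we deform our graphs. We obtain trivalent $3$-connected Brill--Noether general graphs of every genus $g\ge3$, including all prisms and M\"obius ladders (Theorem~\ref{cubic}), and a $(3g-3)$-dimensional family of Jacobians (Corollary~\ref{jac}). We also observe that edge-connectivity $6$ is impossible. The case of edge-connectivity $5$ is left open.

\begin{nota}{\it Conventions.}\label{conv}
Metric graphs are compact and connected, and the genus is the first Betti number. Connectivity refers to the model without vertices of valence $2$.

A \emph{function} on a metric graph $X$ is continuous and piecewise linear with integer slopes. We write $\ord_y f$ for the sum of the incoming slopes of $f$ at $y$, and $\dv f=\dv_X f=\sum_y(\ord_y f)\,y$. For a divisor $D$ we set
$$
R(D)=\{f:\ D+\dv f\geq 0\}.
$$
We denote by $h^0(X,D)$ the least degree of an effective divisor $E$ with $R(D-E)=\emptyset$. The rank of $D$, in the sense of \cite{BN}, is $h^0(X,D)-1$.

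For $r\geq0$, the set of classes of degree $d$ and rank at least $r$ is $W^r_d(X)\subset \Pic^d X$. Following \cite{LPP}, the \emph{Brill--Noether rank} $w^r_d(X)$ is the largest $m$ such that every effective divisor of degree $r+m$ is contained in an effective divisor of degree $d$ and rank at least $r$. It is $-1$ when $W^r_d(X)$ is empty, and nonnegative otherwise.
\end{nota}

\begin{fact}\label{facts}
Let $X$ have genus $g$.
\begin{enumerate}[(1)]
\item\label{slopes} If $f\in R(D)$, the slopes of $f$ are bounded in absolute value by the degree of the positive part of $D$ (see \cite{HMY}).
\item\label{RR} If $W^r_d(X)\neq\emptyset$ and $g-d+r\geq 1$, then $r\leq d\leq 2g-2$, by Riemann--Roch \cite{GK}, \cite{MZ}.
\item\label{poly} $W^r_d(X)$ is a polyhedral subset of $\Pic^dX$, and $w^r_d$ is upper semicontinuous on the moduli space of metric graphs of genus $g$ \cite[Prop.~3.7 and Thm.~1.6]{LPP}. In this space the edges of a forest may shrink to length zero.
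\item\label{lower} If $0\leq\rho(g,r,d)\leq g$, then $w^r_d(X)$ and $\dim W^r_d(X)$ are at least $\rho(g,r,d)$. Both bounds follow by specialization from algebraic curves; see \cite[Cor.~1.8]{LPP} and \cite[Sec.~5]{P1}.
\item\label{luo} If $R(D-v)\neq\emptyset$ for every vertex $v$ of a loopless model of $X$, then $D$ has rank at least $1$ (see \cite{L}).
\end{enumerate}
\end{fact}

\subsection{Gluing functions}
The first lemma combines a function having zeros at one point with a function having zeros at another.

\begin{lemma}\label{merge}
Let $p\neq q$ be points of $X$, and write $\delta(f)=f(q)-f(p)$. Let $a,b\geq 0$, let $f_1\in R(D-ap)$ and $f_2\in R(D-bq)$, and let $\tau\in\R$ satisfy
$$
\delta(f_1)\geq\tau\geq\delta(f_2).
$$
Then there is $f\in R(D-ap-bq)$ with $\delta(f)=\tau$.
\end{lemma}

\begin{proof}
After adding constants we may assume $f_1(p)=0$ and $f_2(q)=\tau$. Then $f_2(p)\geq 0$ and $f_1(q)\geq\tau$. Hence $f=\min\{f_1,f_2\}$ agrees with $f_1$ at $p$ and with $f_2$ at $q$. At any point $y$ with $f(y)=f_i(y)$ we have $\ord_yf\geq\ord_yf_i$, because $f\leq f_i$. So $f$ has the required properties.
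\end{proof}

The second lemma is the easy half of the vertex gluing formula of \cite{P2}.

\begin{lemma}\label{wedge}
Let $X=X_1\cup X_2$ with $X_1\cap X_2=\{v\}$, and let $D_i$ be a divisor on $X_i$. For every $c\in\Z$,
$$
h^0(X,D_1+D_2)\leq h^0(X_1,D_1-cv)+h^0(X_2,D_2+(c-1)v).
$$
\end{lemma}

\begin{proof}
By subtracting effective divisors from $D_1$ and $D_2$, we reduce to the case where both terms on the right vanish. Suppose that $f\in R(D_1+D_2)$. The divisor $D_i+\dv_{X_i}f$ is effective away from $v$; let $m_i$ be its coefficient at $v$. The two vanishings give $m_1\leq c-1$ and $m_2\leq -c$, whereas $m_1+m_2\geq 0$.
\end{proof}

\section{Divisors on a chain of loops}

\subsection{The permutation of a divisor}\label{perm}

\begin{nota}\label{chain}
Let $n\geq1$, and let $T$ be the metric graph with vertices $v_0,\ldots,v_n$ in which $v_{i-1}$ and $v_i$ are joined by two edges, of lengths $\ell_i$ and $\ell_i'$. These two edges form the loop $C_i$. We assume that
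\begin{equation}\label{gen}
\ell_1,\ell_1',\ldots,\ell_n,\ell_n'\ \text{ are linearly independent over }\Q.
\end{equation}
We set $p=v_0$ and $q=v_n$, and $\delta(f)=f(q)-f(p)$ for a function $f$ on $T$.

On a circle every divisor of degree one is equivalent to a unique point. Applying this to $C_n,\ldots,C_1$ in turn, we see that every divisor of degree $d$ on $T$ is equivalent to one of the form
$$
D=D(\ux)=dp+\sum_{i=1}^n(x_i-v_{i-1}),\qquad x_i\in C_i.
$$
Fix such a $D$. We call the index $i$ \emph{special} if on $C_i$ we have
$$
x_i\sim b_iv_i-(b_i-1)v_{i-1}
$$
for some integer $b_i$. Since $\ell_i/\ell_i'$ is irrational, $b_i$ is unique. Let $N$ be the number of special indices.
\end{nota}

\begin{defi}\label{sigma}
We define bijections $\sigma_0,\ldots,\sigma_n$ of $\Z$, starting with $\sigma_0(j)=d-j$. If $i$ is special, put
$$
j_+=\sigma_{i-1}^{-1}(b_i),\qquad j_-=\sigma_{i-1}^{-1}(b_i+1).
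$$
We say that $i$ is a \emph{crossing} if it is special and $j_-<j_+$. In this case we set
$$
\sigma_i(j_+)=b_i,\qquad \sigma_i(j_-)=b_i-1,
$$
and we say that $i$ \emph{raises} $j_+$ and \emph{lowers} $j_-$. All values of $\sigma_i$ not specified by this rule are given by $\sigma_i(j)=\sigma_{i-1}(j)-1$.

We write $\sigma=\sigma_n$, we denote by $I\leq N$ the number of crossings, and we set
$$
A(a,b)=\{j\in\Z:\ j\geq a,\ \sigma(j)\geq b\}.
$$
\end{defi}

\begin{prop}[cf.\ \cite{P2}]\label{bound}
For all $a,b\in\Z$ we have
$$
h^0(T,D-ap-bq)\leq \#A(a,b).
$$
\end{prop}

\begin{proof}
Let $T_i=C_1\cup\ldots\cup C_i$, with $T_0=\{p\}$, and set
\begin{gather*}
h_i(a,b)=h^0\Bigl(T_i,\ (d-a)p+\sum_{l\leq i}(x_l-v_{l-1})-bv_i\Bigr),\\
A_i(a,b)=\{j\geq a:\ \sigma_i(j)\geq b\}.
\end{gather*}
We prove $h_i(a,b)\leq\#A_i(a,b)$ by induction on $i$. For $i=0$ both sides equal $\max\{0,d+1-a-b\}$. For $i\geq 1$ and any $c$, Lemma~\ref{wedge} gives
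\begin{equation}\label{rec}
h_i(a,b)\leq h_{i-1}(a,c)+h^0\bigl(C_i,\ x_i+(c-2)v_{i-1}-bv_i\bigr).
\end{equation}

Suppose that $i$ is not special, or that $b\neq b_i$. For $c=b+1$ the divisor on $C_i$ in \eqref{rec} has degree $0$ and is not principal, so it contributes $0$. Since $A_i(a,b)=A_{i-1}(a,b+1)$, the inequality follows.

Suppose now that $i$ is special and $b=b_i$, and let $j^*=\max\{j_+,j_-\}$. Whether or not $i$ is a crossing, $\sigma_i(j^*)=b$. If $j^*\geq a$, then $\#A_i(a,b)=\#A_{i-1}(a,b+2)+1$. We use \eqref{rec} with $c=b+2$, where the last term is $1$. If $j^*<a$, then $A_i(a,b)=A_{i-1}(a,b)$. We use \eqref{rec} with $c=b$, where the last term is $0$.
\end{proof}

\begin{nota}\label{weight}
The map $\sigma_0$ reverses the order of every pair of integers. A crossing changes the relative order of the images of $j_-$ and $j_+$, from reversed to increasing, and affects no other pair. Hence two integers take part together in at most one crossing, and the number of crossings that lower $j$ is
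$$
u(j):=\#A(j+1,\sigma(j)+1).
$$
If $c(j)$ is the number of crossings that raise $j$, then
\begin{equation}\label{count}
\sigma(j)=d-j-n+c(j)-u(j),\qquad I=\sum_{j\in\Z}c(j).
\end{equation}

For a set $S$ of $r+1$ nonnegative integers, put $e(S)=\sum_{j\in S}j-\binom{r+1}{2}\geq 0$. Clearly
\begin{equation}\label{gaps}
e(S)\geq r+1\ \text{ if }0\notin S,\qquad e(S)\geq r\ \text{ if }1\notin S,\qquad e(S)\geq 2r+2\ \text{ if }0,1\notin S.
\end{equation}
For a subset $J\subset A(0,0)$ with $r+1$ elements we define
$$
\epsilon(J)=e(J)+e(\sigma(J))+\sum_{j\in J}u(j).
$$
Summing the first identity of \eqref{count} over $J$, we obtain
\begin{equation}\label{Ibound}
I\geq\sum_{j\in J}c(j)=\epsilon(J)+(r+1)(n-d+r).
\end{equation}
\end{nota}

\subsection{Rigid divisors and their increments}\label{rigidsec}
In this subsection we assume that $I=N$, that is, every special index is a crossing.

\begin{nota}\label{wires}
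For $j\in\Z$ consider the divisor
$$
P_i^j=x_i+(\sigma_{i-1}(j)-1)v_{i-1}-\sigma_i(j)v_i
$$
on $C_i$. The sum of these divisors telescopes:
\begin{equation}\label{tele}
\sum_{i=1}^nP_i^j=D-jp-\sigma(j)q.
\end{equation}
On $C_i$ we have $P_i^j\sim Q_i^j$, where
$$
Q_i^j=\begin{cases}
0&\text{if $i$ raises $j$,}\\
v_{i-1}+v_i&\text{if $i$ lowers $j$,}\\
\text{a point of }C_i\smallsetminus\{v_{i-1},v_i\}&\text{otherwise.}
\end{cases}
$$
The first two cases follow from the definition of $b_i$. In the third, $P_i^j$ has degree one. If it were equivalent to $v_i$ or to $v_{i-1}$, then $i$ would be special, with $\sigma_{i-1}(j)$ equal to $b_i$ or to $b_i+1$ respectively. As $I=N$, the index $i$ would then raise or lower $j$.

Choose a function $\varphi_i^j$ on $C_i$ with $P_i^j+\dv\varphi_i^j=Q_i^j$, and define
$$
\delta_i^j=\varphi_i^j(v_i)-\varphi_i^j(v_{i-1}),\qquad \delta^j=\sum_{i=1}^n\delta_i^j.
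$$
Let $z_i$ be the midpoint of the edge of length $\ell_i$, and let $E^j$ be the sum of the points $z_i$ over the crossings $i$ that lower $j$. Thus $\deg E^j=u(j)$.
\end{nota}

\begin{lemma}\label{rigid}
Let $B=D-jp-\sigma(j)q-E^j$. For every $f\in R(B)$ we have $\delta(f)=\delta^j$, and the divisor $B+\dv f$ contains neither $p$ nor $q$.
\end{lemma}

\begin{proof}
Extend $\varphi_i^j$ to $T$ by a constant on each side of $C_i$. The divisor $2z_i-v_{i-1}-v_i$ is the divisor of a function that vanishes outside the interior of one edge. Let $f_0$ be the sum of all the $\varphi_i^j$ and of these last functions, taken for the $i$ that lower $j$. Then $\delta(f_0)=\delta^j$. By \eqref{tele}, the divisor $Z=B+\dv f_0$ is effective, has degree at most one on each loop, and contains no vertex.

It remains to show that every $\psi\in R(Z)$ is constant. Let $M$ be the set where $\psi$ attains its minimum. At a boundary point $y$ of $M$, the number of directions leaving $M$ is at most $-\ord_y\psi\leq Z(y)$. So $y\in\supp Z$, and $y$ is not isolated in $M$. Therefore $M\smallsetminus\supp Z$ is nonempty, open and closed in $T\smallsetminus\supp Z$. The latter set is connected and dense, so $M=T$.
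\end{proof}

\begin{lemma}\label{distinct}
Assume $I=N=n\geq 2$. If $j\neq j'$, then $\delta^j\neq\delta^{j'}$.
\end{lemma}

\begin{proof}
Identify $C_i$ with $\R/(\ell_i+\ell_i')\Z$, with origin $v_{i-1}$. Since $i$ is special, all points occurring in $P_i^j$ and $Q_i^j$ have coordinates in $\Z\ell_i+\Z\ell_i'$. Hence $\delta_i^j\in\Z\ell_i+\Z\ell_i'$, and likewise for $j'$. By \eqref{gen} it is enough to find one $i$ with $\delta_i^j\neq\delta_i^{j'}$.

As $n\geq 2$, we can choose an $i$ that is not a crossing of $j$ with $j'$. Then the nonzero integers
$$
\mu=\sigma_{i-1}(j)-\sigma_{i-1}(j'),\qquad \mu'=\sigma_i(j)-\sigma_i(j')
$$
have the same sign. The function $\psi=\varphi_i^j-\varphi_i^{j'}$ on $C_i$ satisfies
$$
\dv\psi=Q_i^j-Q_i^{j'}-\mu v_{i-1}+\mu'v_i.
$$
Away from the vertices it has at most one zero and at most one pole, both simple. So on each edge its slopes lie in a set of two consecutive integers, and $\psi$ is monotone on that edge.

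If $\delta_i^j=\delta_i^{j'}$, then $\psi(v_{i-1})=\psi(v_i)$, and so $\psi$ is constant. This gives $Q_i^j-Q_i^{j'}=\mu v_{i-1}-\mu'v_i$. The left side has the same coefficient at the two vertices. Thus $\mu=-\mu'$, a contradiction.
\end{proof}

\section{The Brill--Noether theorem for closed chains}

\subsection{Conditions imposed by long edges}

\begin{nota}\label{closed}
Let $T$ be as in \ref{chain}, of total length $\lambda$. For $k\in\{1,2\}$, let $\Gamma_k$ be obtained from $T$ by adding $k$ edges $e_1,\ldots,e_k$ from $p$ to $q$. Its genus is $g=n+k$. We assume that the length $L_h$ of each $e_h$ satisfies
\begin{equation}\label{long}
L_h>12g\lambda.
\end{equation}
The graph $\Gamma_1$ is $3$-edge-connected and $\Gamma_2$ is $4$-edge-connected.

Identify $e_h$ with $[0,L_h]$, so that $p=0$ and $q=L_h$. For $|t|<L_h$ define a function on $e_h$ by
$$
\gamma_t(y)=\begin{cases}\min\{y,t\}&\text{if }t\geq 0,\\ \min\{0,L_h+t-y\}&\text{if }t\leq 0.\end{cases}
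$$
Then $\gamma_t(p)=0$ and $\gamma_t(q)=t$. Let $Z_h(t)$ be the divisor of $\gamma_t$ on the segment $e_h$. It is the point $t$ minus $p$ if $t\geq 0$, and the point $L_h+t$ minus $q$ if $t\leq 0$.

Let $\varphi$ be a function on $T$, and assume that $|t_h|$ and $|t_h+\delta(\varphi)|$ are less than $L_h$ for each $h$. We can extend $\varphi$ to $e_h$ by $\varphi(p)+\gamma_{t_h+\delta(\varphi)}-\gamma_{t_h}$. This shows that on $\Gamma_k$
\begin{equation}\label{shift}
\dv_T\varphi+\sum_hZ_h(t_h+\delta(\varphi))\sim\sum_hZ_h(t_h).
\end{equation}
\end{nota}

\begin{defi}\label{adm}
Fix a divisor $D$ on $T$ and real numbers $\tau_1,\ldots,\tau_k$. For a function $f$ on $T$ set
$$
\alpha(f)=\#\{h:\ \tau_h<\delta(f)\},\qquad \beta(f)=\#\{h:\ \tau_h>\delta(f)\}.
$$
We say that $f$ is \emph{admissible for} an effective divisor $E$ on $T$ if
$$
D+\dv_Tf\geq E+\alpha(f)p+\beta(f)q.
$$
\end{defi}

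\begin{lemma}\label{restrict}
Let $\Theta$ be an effective divisor of degree $d\leq 2g-2$ on $\Gamma_k$. There are a divisor $D=D(\ux)$ as in \ref{chain} and numbers $\tau_h$, with $|\tau_h|<L_h$, having the following properties.
\begin{enumerate}[(i)]
\item\label{r1} $\Theta\sim D+\sum_hZ_h(-\tau_h)$.
\item\label{r2} If $E$ is an effective divisor on $T$ and $h^0(\Gamma_k,\Theta-E)>0$, then some function on $T$ is admissible for $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two points in the interior of an edge can be moved apart, within their linear equivalence class, until one of them reaches a vertex. So we may assume that $\Theta$ has degree at most one in the interior of each $e_h$. Comparing such a point with the nearer end of $e_h$, we can write
$$
\Theta=D'+\sum_hZ_h(t_h'),\qquad |t_h'|\leq L_h/2,
$$
with $D'$ effective of degree $d$ on $T$. Choose $\ux$ and $\varphi$ with $D=D(\ux)=D'+\dv_T\varphi$. By Fact~\ref{facts}\eqref{slopes}, applied to $-\varphi\in R(D)$, we have $|\delta(\varphi)|\leq(d+n)\lambda\leq 3g\lambda$. Put $t_h=t_h'+\delta(\varphi)$ and $\tau_h=-t_h$. Then \eqref{r1} follows from \eqref{long} and \eqref{shift}.

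For \eqref{r2}, let $F$ be a function on $\Gamma_k$ with
$$
D-E+\sum_hZ_h(t_h)+\dv F\geq 0.
$$
Put $f=F|_T$ and $G_h=F|_{e_h}+\gamma_{t_h}$. The inequality becomes
\begin{equation}\label{split}
D-E+\dv_Tf+\sum_h\dv_{e_h}G_h\geq 0.
\end{equation}
In particular $G_h$ is concave, so its initial and final slopes satisfy
$$
G_h'(0)\ \geq\ \frac{\delta(f)-\tau_h}{L_h}\ \geq\ G_h'(L_h).
$$
The slopes of $F$ are at most $d+n+k\leq 3g$ in absolute value. Hence
$$
|\delta(f)-\tau_h|\leq L_h/2+6g\lambda<L_h.
$$
Since slopes are integers, we get $G_h'(0)\geq 0\geq G_h'(L_h)$. Moreover $G_h'(0)\geq 1$ if $\delta(f)>\tau_h$, and $G_h'(L_h)\leq -1$ if $\delta(f)<\tau_h$. The coefficients of $\dv_{e_h}G_h$ at $p$ and $q$ are $-G_h'(0)$ and $G_h'(L_h)$. So \eqref{split} shows that $f$ is admissible for $E$.
\end{proof}

\begin{prop}\label{ranks}
In the situation of Lemma~\ref{restrict}, assume that $\Theta$ has rank at least $r$. Then, for $0\leq i\leq k$,
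$$
\#A(i,i)\geq h^0(T,D-ip-iq)\geq r+1-i.
$$
\end{prop}

\begin{proof}
The first inequality is Proposition~\ref{bound}. For the second we may assume $i\leq r$. Let $E$ be an effective divisor of degree $r-i$ on $T$. We must find a function in $R(D-E-ip-iq)$. Number the edges so that $\tau_1\leq\tau_k$. For $i=0$ any function admissible for $E$ will do.

\smallskip
\noindent{\bf Case $i=1$.} Let $f_1$ and $f_2$ be admissible for $E+p$ and $E+q$ respectively. If $\delta(f_1)<\tau_k$, then $\beta(f_1)\geq 1$ and we take $f_1$. If $\delta(f_2)>\tau_1$, then $\alpha(f_2)\geq1$ and we take $f_2$. Otherwise $\delta(f_1)\geq\delta(f_2)$, and we apply Lemma~\ref{merge} to $D-E$.

\smallskip
\noindent{\bf Case $i=k=2$.} Let $f_1$ and $f_2$ be admissible for $E+2p$ and $E+2q$ respectively. If $\delta(f_1)<\tau_1$ we take $f_1$, and if $\delta(f_2)>\tau_2$ we take $f_2$. So we may assume
$$
\delta(f_1)\geq\tau_1,\qquad\delta(f_2)\leq\tau_2.
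$$
If $\tau_1=\tau_2$, Lemma~\ref{merge} applies to $f_1$ and $f_2$.

If $\tau_1<\tau_2$, let $f$ be admissible for $E+p+q$. When $\tau_1<\delta(f)<\tau_2$ we take $f$. When $\delta(f)\leq\tau_1$ we have $f\in R(D-E-2q)$, and Lemma~\ref{merge} applies to $f_1$ and $f$. When $\delta(f)\geq\tau_2$ we have $f\in R(D-E-2p)$, and it applies to $f$ and $f_2$.
\end{proof}

\begin{remark}
Write $\rho=\rho(g,r,d)$. Since $n=g-k$, inequality \eqref{Ibound} says that every $J\subset A(0,0)$ with $r+1$ elements satisfies
\begin{equation}\label{main}
0\leq n-N\leq n-I\leq\rho+kr-\epsilon(J).
\end{equation}
\end{remark}

\subsection{One long edge}

\begin{thm}\label{one}
Let $g\geq 2$, and let $\Gamma_1$ be a $3$-edge-connected graph of genus $g$ as in \ref{closed}. Let $r\geq 0$ and $d$ satisfy $g-d+r\geq 1$, and put $\rho=\rho(g,r,d)$.
\begin{enumerate}[(i)]
\item If $\rho<0$, then $W^r_d(\Gamma_1)$ is empty. Thus $\Gamma_1$ is Brill--Noether general.
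\item If $\rho\geq 0$, then $\dim W^r_d(\Gamma_1)=w^r_d(\Gamma_1)=\rho$.
\end{enumerate}
\end{thm}

\begin{proof}
By Fact~\ref{facts}\eqref{lower}, in (ii) only the upper bounds need proof. Let $\Theta$ be effective, of degree $d$ and rank at least $r$. By Fact~\ref{facts}\eqref{RR} we can apply Lemma~\ref{restrict}, which gives $D=D(\ux)$ and $\tau=\tau_1$.

\smallskip
\noindent{\bf Step 1.} {\it If $m\geq 0$ and $h^0(\Gamma_1,\Theta-(r+m)p)>0$, then $m\leq\rho$.}

By Lemma~\ref{restrict}\eqref{r2} and Proposition~\ref{bound}, there is an element $j^*\in A(r+m,0)$. By Proposition~\ref{ranks} we can choose $r$ elements of $A(1,1)$. Add $j^*$ to them if it is not among them, and otherwise add any further element of $A(0,0)$. The resulting set $J$ has $r+1$ elements, and $\max J\geq r+m$.

If $0\notin J$, then $\epsilon(J)\geq e(J)\geq r+\max\{1,m\}$.

If $0\in J$, then $e(J)\geq m$, and the other $r$ elements of $J$ lie in $A(1,1)$. So either $\sigma(0)\geq 1$ and $e(\sigma(J))\geq r+1$, or $\sigma(0)=0$ and $u(0)\geq r$.

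In every case $\epsilon(J)\geq r+m$, and \eqref{main} gives $m\leq\rho$. As $m=0$ is always allowed, this proves (i). Taking $(r+m)p$ as the effective divisor in the definition of $w^r_d$, we also get $w^r_d(\Gamma_1)\leq\rho$ in (ii).

\smallskip
\noindent{\bf Step 2.} {\it Either $n-N\leq\rho-1$, or else $n-N=\rho$, $I=N$ and $\tau=\delta^0$.}

Take $J$ as in Step 1, with $m=0$. If $n-N\geq\rho$, then \eqref{main} forces $n-N=\rho$, $I=N$ and $\epsilon(J)=r$. By the cases listed in Step 1, the last equality forces $\sigma(0)=0$ and $u(0)=r$. So $E^0$ has degree $r$, and some $f$ is admissible for $E^0$. By Lemma~\ref{rigid} we have $\delta(f)=\delta^0$ and $\alpha(f)=\beta(f)=0$. Hence $\tau=\delta^0$.

\smallskip
\noindent{\bf Step 3.} {\it $\dim W^r_d(\Gamma_1)\leq\rho$.}

There are countably many choices for the set of special indices together with the integers $b_i$. Fix one. It determines all the $\sigma_i$, and the points $x_i$ for $i$ special. The class of $D(\ux)+Z_1(-\tau)$ is then a piecewise affine function of $\tau$ and of the other $n-N$ points $x_i$.

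In the first alternative of Step 2 these are at most $\rho$ parameters. In the second they are $\rho+1$ parameters subject to $\tau=\delta^0$, and $\delta^0$ is a piecewise affine function of the $x_i$, by its definition in \ref{wires}. So $W^r_d(\Gamma_1)$ lies in a countable union of polyhedral sets of dimension at most $\rho$. Being polyhedral, it has dimension at most $\rho$.
\end{proof}

\subsection{Two long edges}

\begin{thm}\label{two}
Let $g\geq 4$, and let $\Gamma_2$ be a $4$-edge-connected graph of genus $g$ as in \ref{closed}. Then $\Gamma_2$ is Brill--Noether general.
\end{thm}

\begin{proof}
Suppose that $\Theta$ is effective, of degree $d$ and rank at least $r$, with $\rho=\rho(g,r,d)<0$. Then $r\geq 1$, and $d\leq 2g-2$ by Fact~\ref{facts}\eqref{RR}. Let $D$, $\tau_1$, $\tau_2$ be given by Lemma~\ref{restrict}. By Proposition~\ref{ranks} there is a set $J\subset A(0,0)$ with $r+1$ elements, of which at most one lies outside $A(1,1)$ and at most two lie outside $A(2,2)$.

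\smallskip
\noindent{\bf Step 1.} {\it We have $\epsilon(J)\geq 2r-1$, and equality implies}
\begin{equation}\label{fixed}
\sigma(0)=0,\qquad\sigma(1)=1,\qquad u(0)=r,\qquad u(1)=r-1.
\end{equation}

We use \eqref{gaps} throughout. If $0$ lies in neither $J$ nor $\sigma(J)$, then $\epsilon(J)\geq 2r+2$.

Suppose that $0\in J$ and $0\notin\sigma(J)$, so that $e(\sigma(J))\geq r+1$. If $1\notin J$ or $1\notin\sigma(J)$, then $\epsilon(J)\geq 2r+1$. Otherwise $0$ and $1$ are the two elements of $J$ outside $A(2,2)$, and one of them, say $j$, has $\sigma(j)=1$. Then $u(j)\geq\#A(2,2)\geq r-1$, so $\epsilon(J)\geq 2r$. The case where $0\notin J$ and $0\in\sigma(J)$ is the same, with the roles of $j$ and $\sigma(j)$ exchanged.

Finally, suppose that $0$ lies in both $J$ and $\sigma(J)$. Only one element of $J$ is outside $A(1,1)$, so $\sigma(0)=0$ and $u(0)\geq r$. If $1\notin J$ or $1\notin\sigma(J)$, then $\epsilon(J)\geq 2r$. Otherwise, since only one nonzero element of $J$ is outside $A(2,2)$, we have $\sigma(1)=1$ and $u(1)\geq r-1$. This proves the claim.

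\smallskip
Now \eqref{main} reads
$$
0\leq n-N\leq n-I\leq\rho+2r-\epsilon(J)\leq\rho+1\leq 0.
$$
So $I=N=n$, and \eqref{fixed} holds. The results of Subsection~\ref{rigidsec} apply, with $\deg E^0=r$ and $\deg E^1=r-1$.

\smallskip
\noindent{\bf Step 2.} {\it $\tau_1=\tau_2=\delta^0$.}

Let $f$ be admissible for $E^0$. Lemma~\ref{rigid}, with $j=0$, gives $\delta(f)=\delta^0$ and $\alpha(f)=\beta(f)=0$, as needed. We denote the common value by $\tau$.

\smallskip
\noindent{\bf Step 3.} {\it $\delta^1=\tau$.}

Let $f_1$ and $f_2$ be admissible for $E^1+p$ and $E^1+q$ respectively. If $\delta(f_1)<\tau$, then $\beta(f_1)=2$, so that
$$
D-p-q-E^1+\dv f_1\geq q.
$$
This contradicts Lemma~\ref{rigid} for $j=1$. Hence $\delta(f_1)\geq\tau$, and in the same way $\delta(f_2)\leq\tau$. By Lemma~\ref{merge} there is $f\in R(D-E^1-p-q)$ with $\delta(f)=\tau$. Lemma~\ref{rigid} gives $\delta(f)=\delta^1$.

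\smallskip
We have shown that $\delta^0=\delta^1$. As $n=g-2\geq 2$, this contradicts Lemma~\ref{distinct}.
\end{proof}

\subsection{Counterexamples}

\begin{example}
{\it Theorem~\ref{two} fails for $g=3$, and one cannot add arbitrarily many edges.}
Join the ends of $T$ by $k$ edges of any lengths. By Fact~\ref{facts}\eqref{luo}, the divisor $v_0+\ldots+v_n$ has rank at least $1$. Since $\rho(n+k,1,n+1)=n-k$, the graph is not Brill--Noether general when $k>n$.
\end{example}

\begin{example}
{\it Some condition on the lengths of the loops is needed.}
In $\Gamma_1$, replace \eqref{gen} by the condition that $\ell_i=\ell_i'$ for every $i$. Then $2v_i=2p+\dv_T\varphi_i$ with $|\delta(\varphi_i)|\leq\lambda$. By \eqref{shift}, the divisor $3p+Z_1(L_1/2)$ is equivalent to an effective divisor containing $v_i$, for each $i$. So it has degree $3$ and rank at least $1$, while $\rho(g,1,3)=4-g$ is negative for $g\geq 5$.
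\end{example}

\section{Applications}

\subsection{Trivalent graphs}
The top-dimensional strata of the moduli space of metric graphs correspond to trivalent graphs. For these, in genus at least $3$, the notions of $3$-edge-connected and $3$-connected agree.

For $g\geq 3$, let $H_g$ be the following graph. Take two disjoint paths, each with $g-2$ vertices, and join corresponding vertices by edges, called rungs. Join both initial vertices to a new vertex $p$, join both final vertices to a new vertex $q$, and add an edge from $p$ to $q$. This is a trivalent $3$-connected graph of genus $g$; for instance $H_3=K_4$.

For $g\geq 4$, the prism and the M\"obius ladder with $g-1$ rungs are also trivalent and $3$-connected of genus $g$.

\begin{thm}\label{cubic}
\begin{enumerate}[(i)]
\item\label{c1} For $g\geq 3$ there is a nonempty open set of metrics on $H_g$ that are Brill--Noether general and satisfy $w^r_d=\rho(g,r,d)$ whenever $0\leq\rho(g,r,d)<g$.
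\item\label{c2} For $g\geq 4$ there is a nonempty open set of Brill--Noether general metrics on the prism of genus $g$, and likewise on the M\"obius ladder of genus $g$.
\end{enumerate}
\end{thm}

\begin{proof}
Contracting the rungs of $H_g$ gives the combinatorial type of $\Gamma_1$. Contracting the rungs of the prism, or of the M\"obius ladder, gives that of $\Gamma_2$. In each case the rungs form a forest.

By Fact~\ref{facts}\eqref{RR}, only finitely many pairs $(r,d)$ have to be considered. By Fact~\ref{facts}\eqref{poly}, for these pairs $w^r_d\leq w^r_d(\Gamma_k)$ on a neighborhood of $\Gamma_k$. This neighborhood contains every metric whose rungs are short enough and whose other edge lengths are close enough to those of $\Gamma_k$. The statement now follows from Theorems~\ref{one} and \ref{two} and Fact~\ref{facts}\eqref{lower}.
\end{proof}

\begin{cor}
Each graph in Theorem~\ref{cubic} has a subdivision $G$ that is a Brill--Noether general finite graph. For $H_g$ one can choose $G$ with the following property. If $X$ is a smooth projective curve over a discretely valued field, having a regular semistable model with rational components and dual graph $G$, then $W^r_d(X)$ is empty when $\rho(g,r,d)<0$, and has dimension $\rho(g,r,d)$ when $0\leq\rho(g,r,d)<g$.
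\end{cor}

\begin{proof}
The open sets of Theorem~\ref{cubic} contain rational metrics, and rescaling does not change ranks. A metric with integer lengths defines a subdivision $G$ with edges of length one. The rank of a divisor on $G$ equals its rank on the metric graph, by \cite{HKN}. The last assertion follows from the inequality $\dim W^r_d(X)\leq w^r_d(G)$ of \cite[Thm.~1.7]{LPP} and from the classical lower bound on $\dim W^r_d(X)$.
\end{proof}

\subsection{Tropical Jacobians}

\begin{cor}\label{jac}
For $g\geq 3$, the set of Jacobians of Brill--Noether general metric graphs of genus $g$ contains a subset of dimension $3g-3$, which is the dimension of the locus of all tropical Jacobians.
\end{cor}

\begin{proof}
Fix a basis of $H_1(H_g,\Z)$. The period matrix is a linear function of the $3g-3$ edge lengths. By the Torelli theorem \cite[Thm.~4.1.9]{CV}, two $3$-connected metric graphs with isomorphic principally polarized Jacobians are isomorphic. So this linear map has finite fibers on the positive cone, and is therefore injective. We apply it to the open set of Theorem~\ref{cubic}\eqref{c1}.
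\end{proof}

\subsection{Higher connectivity}
The edge-connectivity reached in Theorem~\ref{two} is within one of the largest possible.

\begin{prop}
A loopless $6$-edge-connected graph with at least two vertices has no Brill--Noether general metric.
\end{prop}

\begin{proof}
If there are $\nu$ vertices, there are at least $3\nu$ edges, so $g\geq 2\nu+1$. The sum of the vertices has rank at least $1$, by Fact~\ref{facts}\eqref{luo}, and $\rho(g,1,\nu)=2\nu-g-2<0$.
\end{proof}

\begin{remark}
We do not know whether $5$-edge-connected Brill--Noether general graphs exist in large genus. We also make no claim about $\dim W^r_d$, when $\rho\geq 0$, for $\Gamma_2$ or for the graphs of Theorem~\ref{cubic}. Unlike $w^r_d$, this dimension is not upper semicontinuous \cite[Thm.~1.1]{LPP}.
\end{remark}

\begin{thebibliography}{CDPR}

\bibitem[B]{B} M. Baker, \emph{Specialization of linear systems from curves to graphs}. Algebra Number Theory 2 (2008), 613--653.

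\bibitem[BJ]{BJ} M. Baker, D. Jensen, \emph{Degeneration of linear series from the tropical point of view and applications}. In: Nonarchimedean and tropical geometry, Springer, 2016. arXiv:1504.05544.

\bibitem[BN]{BN} M. Baker, S. Norine, \emph{Riemann--Roch and Abel--Jacobi theory on a finite graph}. Adv. Math. 215 (2007), 766--788.

\bibitem[CV]{CV} L. Caporaso, F. Viviani, \emph{Torelli theorem for graphs and tropical curves}. Duke Math. J. 153 (2010), 129--171.

\bibitem[CDPR]{CDPR} F. Cools, J. Draisma, S. Payne, E. Robeva, \emph{A tropical proof of the Brill--Noether theorem}. Adv. Math. 230 (2012), 759--776.

\bibitem[GK]{GK} A. Gathmann, M. Kerber, \emph{A Riemann--Roch theorem in tropical geometry}. Math. Z. 259 (2008), 217--230.

\bibitem[HMY]{HMY} C. Haase, G. Musiker, J. Yu, \emph{Linear systems on tropical curves}. Math. Z. 270 (2012), 1111--1140.

\bibitem[HKN]{HKN} J. Hladk\'y, D. Kr\'al', S. Norine, \emph{Rank of divisors on tropical curves}. J. Combin. Theory Ser. A 120 (2013), 1521--1538.

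\bibitem[J]{J} D. Jensen, \emph{The locus of Brill--Noether general graphs is not dense}. Port. Math. 73 (2016). arXiv:1405.6338.

\bibitem[KKW]{KKW} S. Kailasa, V. Kuperberg, N. Wawrykow, \emph{Chip-firing on trees of loops}. arXiv:1706.04164.

\bibitem[LPP]{LPP} C. M. Lim, S. Payne, N. Potashnik, \emph{A note on Brill--Noether theory and rank-determining sets for metric graphs}. Int. Math. Res. Not. 2012, no. 23, 5484--5504. arXiv:1106.5519.

\bibitem[L]{L} Y. Luo, \emph{Rank-determining sets of metric graphs}. J. Combin. Theory Ser. A 118 (2011), 1775--1793.

\bibitem[MT]{MT} B. Mascuch, M. Teixidor i Bigas, \emph{Divisors and harmonic morphisms on metric graphs of pseudocompact type}. arXiv:2609.38821.

\bibitem[MZ]{MZ} G. Mikhalkin, I. Zharkov, \emph{Tropical curves, their Jacobians and theta functions}. In: Curves and abelian varieties, Contemp. Math. 465 (2008), 203--230.

\bibitem[O]{O} B. Osserman, \emph{Limit linear series and the Amini--Baker construction}. arXiv:1707.03845.

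\bibitem[P1]{P1} N. Pflueger, \emph{Special divisors on marked chains of cycles}. J. Combin. Theory Ser. A 150 (2017), 182--207.

\bibitem[P2]{P2} N. Pflueger, \emph{(Hurwitz--)Brill--Noether general marked graphs via the Demazure product}. arXiv:2201.12316.

\bibitem[PS]{PS} N. Pflueger, N. Solomon, \emph{Twice-marked banana graphs \& Brill--Noether generality}. arXiv:2211.17258.

\end{thebibliography}

\end{document}
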